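\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\modu}{\operatorname{mod}}
\newcommand{\rrad}{\mathfrak{r}}
\renewcommand{\L}{\Lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Eh}{\widehat{E}}
\newcommand{\Fg}{\textup{\textbf{(Fg)}}}
\newcommand{\Zc}{\textup{\textbf{(Z)}}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
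\newtheorem{exmp}[lem]{Example}

\begin{document}

\title{Support varieties for arbitrary radical cube zero algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite dimensional algebras with radical cube zero over a
perfect field satisfy the finite generation condition \Fg{} for Hochschild
cohomology. We assume neither selfinjectivity nor anything about the
characteristic. The condition holds exactly when the algebra is Gorenstein of
finite complexity and all modules with bounded Betti numbers are eventually
periodic, and also exactly when the Ext-algebra is finite over a Noetherian
graded centre. In positive characteristic the second criterion is valid for
algebras of any Loewy length. In characteristic zero both criteria fail in
Loewy length four.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\L$ be a finite dimensional algebra with radical $\rrad$, and put
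$E(\L)=\Ext^*_\L(\L/\rrad,\L/\rrad)$. The support varieties of \cite{SS}
behave like those for finite groups when the Hochschild cohomology ring
$\HH^*(\L)$ is Noetherian and $E(\L)$ is a finitely generated module over it
\cite{EHSST}. This condition is called \Fg. Since $\HH^*(\L)$ is rarely known,
one wants to recognize \Fg{} from the modules over $\L$.

Erdmann and Solberg \cite{ES1} classified the weakly symmetric algebras with
$\rrad^3=0$ that satisfy \Fg. They showed that for a Koszul algebra \Fg{} is
equivalent to
\begin{enumerate}
\item[\Zc] the graded centre of $E(\L)$ is Noetherian, and $E(\L)$ is a finitely
generated module over it,
\end{enumerate}
and they tested \Zc{} type by type. In \cite{ES2} they described the
selfinjective algebras of finite complexity with $\rrad^3=0$. For these, Said
\cite{Said} studied \Fg{} in types $\widetilde{\mathbb A}_n$ and
$\widetilde{\mathbb D}_n$. Sand{\o}y \cite{Sa} completed the selfinjective
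classification under the assumption that $2$ and the order of the Nakayama
automorphism are invertible in the field.

We treat all algebras with $\rrad^3=0$. These need not be Koszul, and they
include too many algebras of finite global dimension for a list of quivers to
be possible. They are, however, graded by path length. If $\L$ is Gorenstein,
we show that its graded singularity category is a finite product of categories
$D^b(\modu k\Delta)$, with $\Delta$ a connected acyclic quiver (Theorem
\ref{thm:hereditary}). We call these factors \emph{blocks}. Write $(1)$ for the
degree shift, $[1]$ for the suspension and $\tau$ for the Auslander--Reiten
translation. Our main result is the following.

\begin{theorem}
Let $\L$ be a finite dimensional algebra with $\rrad^3=0$ over an algebraically
closed field. The following are equivalent.
\begin{enumerate}
\item[(a)] $\L$ satisfies \Fg.
\item[(b)] $\L$ satisfies \Zc.
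\item[(c)] $\L$ is Gorenstein of finite complexity, and every module with
bounded Betti numbers is eventually periodic.
\item[(d)] $\L$ is Gorenstein, and for each block $D^b(\modu k\Delta)$ there are
integers $N>0$, $b$ and $a\geq0$, with $a=0$ unless $\Delta$ is Euclidean, such
that $X(-N)[b]\simeq\tau^{-a}X$ for all objects $X$ of the block.
\end{enumerate}
\end{theorem}

The equivalence of (a), (b) and (c) extends to perfect fields; we do not treat
imperfect fields. Over a finite field, \Fg{} is then the same as being
Gorenstein of finite complexity (Corollary \ref{cor:perfect}). For
selfinjective algebras the theorem says, in every characteristic, that \Fg{}
holds if and only if the type is Dynkin or Euclidean and the Nakayama
automorphism has finite order as an outer automorphism (Corollary
\ref{cor:selfinj}). This contains the classifications of \cite{ES1} and
\cite{Sa}. Outside the selfinjective case, wild blocks occur under \Fg, and so
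do further algebras of complexity two.

We also determine whether the hypothesis $\rrad^3=0$ can be dropped. In positive
characteristic (a) and (b) are equivalent for \emph{every} finite dimensional
algebra (Theorem \ref{thm:charp}). In characteristic zero (b) does not imply (a)
when $\rrad^4=0$, and in no characteristic does (c) imply (a) when $\rrad^4=0$
(Examples \ref{ex:Z} and \ref{ex:canonical}). Earlier results beyond the Koszul
case include the description of the image of $\HH^*(\L)$ in $E(\L)$ by Briggs
and G\'elinas \cite{BG}, which we use, the monomial case \cite{DGT}, and a
criterion under a formality hypothesis \cite{HS}.

\section{Background and preliminary results}\label{sec:background}

Unless we say otherwise, $k$ is algebraically closed and $\L=S\oplus\rrad$ is
basic, with $S$ a product of copies of $k$. Modules are finitely generated,
$D=\Hom_k(-,k)$ and $E=E(\L)$. The $n$-th \emph{Betti number} of a module $M$ is
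the dimension of the top of $\Omega^nM$. The algebra has \emph{finite
complexity} if the Betti numbers of $S$, and hence of all modules, have
polynomial growth. A module $M$ is \emph{eventually periodic} if
$\Omega^mM\simeq\Omega^nM$ for some $m\neq n$.

Condition \Zc{} says that $E$ is finite over a subalgebra $k[z_1,\dots,z_r]$
with the $z_i$ central and homogeneous of positive even degree. Condition \Fg{}
says that the $z_i$ can be chosen in the image of the natural map
$\varphi\colon\HH^*(\L)\to E$; see \cite[Proposition 5.7]{So} and
\cite[Section 1]{ES1}. In particular \Fg{} implies \Zc. There is no restriction
on the Loewy length in this section. Part (ii) of the next lemma is known
\cite{Be}, and so is part (i) under \Fg{} \cite{EHSST}.

\begin{lem}\label{lem:necessary}
\textup{(i)} If $\L$ satisfies \Zc, then it is Gorenstein of finite complexity.

\textup{(ii)} If $\L$ satisfies \Fg, then every module with bounded Betti
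numbers is eventually periodic.
\end{lem}

\begin{proof}
(i) Finite complexity is clear. Fix $z=z_i$, let $K$ be its cone in
$D^b(\modu\L)$, and let $\mathcal N$ be the thick subcategory generated by $K$.
As $z$ is central, $z^2$ annihilates $\Hom^*(S,K)$ and $\Hom^*(K,S)$. So $z$ is
nilpotent on $\Hom^*(S,X)$ and on $\Hom^*(X,S)$ for $X$ in $\mathcal N$.

Suppose conversely that $\Hom^*(S,X)$ is $z$-torsion. A morphism $S[j]\to X$ in
$D^b(\modu\L)/\mathcal N$ is a fraction $S[j]\xrightarrow{f}X'\leftarrow X$, and
$\Hom^*(S,X')$ is again $z$-torsion. Thus $fz^m=0$ for some $m$, and $f$ factors
through a shift of the cone of $z^m$, which is in $\mathcal N$. Since $S$
generates the quotient category, $X$ is in $\mathcal N$.

This applies to $X=D\L$. Hence all $z_i$ are nilpotent on the finitely generated
$k[z_1,\dots,z_r]$-module $\Ext^*_\L(D\L,S)$, and $D\L$ has finite projective
dimension. The same argument applies to $\L^{\mathrm{op}}$.

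(ii) Let $M$ have bounded Betti numbers. As $\Ext^*_\L(M,S)$ is Noetherian over
the even part of $\HH^*(\L)$, some class $\eta$ of positive even degree acts
injectively on it in large degrees. By boundedness it acts bijectively in large
degrees. So the cone of $\eta_M$ is perfect, and
$\Omega^nM\simeq\Omega^{n+|\eta|}M$ for large $n$.
\end{proof}

The next proof uses the fact that a derivation kills $p$-th powers of central
elements. This device is familiar from the cohomology of groups and Hopf
algebras; compare \cite{NWW}.

\begin{thm}\label{thm:charp}
Suppose that $k$ has characteristic $p>0$ and that $\rrad^l=0$. If $z$ is a
central homogeneous element of even degree in $E$, then $z^{p^{l-1}}$ is in the
image of $\varphi$. Consequently \Fg{} and \Zc{} are equivalent for $\L$.
\end{thm}

\begin{proof}
We have $E=\HH^*(\L,\End_k(S))$, and $\varphi$ is induced by
$\L\to S\subseteq\End_k(S)$. The subalgebra $\HH^*(\L,S)$ of $E$ is the sum of
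the Ext-algebras of the simple modules, so it contains $z$. Assume that
$z^{p^{i-1}}$ lifts to $\eta\in\HH^*(\L,\L/\rrad^i)$. The connecting map
\[\delta\colon\HH^*(\L,\L/\rrad^i)\to\HH^{*+1}(\L,\rrad^i/\rrad^{i+1})\]
is a derivation for the cup product. The $S$-bimodule $\rrad^i/\rrad^{i+1}$ is a
sum of direct summands of $\End_k(S)$. So the target of $\delta$ is a sum of
direct summands of the $\HH^*(\L,S)$-bimodule $E$, and $\eta$ acts on it in the
same way from both sides. Therefore
$\delta(\eta^p)=p\,\eta^{p-1}\delta(\eta)=0$, and $z^{p^i}$ lifts to
$\HH^*(\L,\L/\rrad^{i+1})$. Induction on $i$ finishes the proof.
\end{proof}

\section{The graded singularity category}\label{sec:sing}

From here to the end of Section \ref{sec:euclid}, the algebra $\L$ is Gorenstein
and $\rrad^3=0$. Its ideal of relations contains all paths of length three, so
$\L=S\oplus\L_1\oplus\L_2$ is graded by path length. We put $M(1)_i=M_{i+1}$.

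Let $\T$ be the quotient of $D^b(\gr\L)$ by the perfect complexes. By \cite{Bu}
it is the stable category of graded Gorenstein projective modules, with
$[-1]=\Omega$. We identify each object with such a module without projective
summands, and so speak of its Betti numbers. The spaces
\[\Eh^n(X,Y)=\bigoplus_{w\in\Z}\Hom_\T(X,Y(-w)[n])\]
are finite dimensional, and we call $w$ the \emph{weight}. Put $\Eh=\Eh^*(S,S)$.
The ring homomorphism $E\to\Eh$ is bijective in degrees $n>n_0$, where $n_0$ is
the injective dimension of $\L$.

Observations like the first two below are familiar for local algebras; see
\cite{Y,RZ2}.

\begin{lem}\label{lem:degree}
Let $X$ and $Y$ be indecomposable objects of $\T$.
\begin{enumerate}
\item[(i)] $X$ is generated in a single degree $d(X)$, and $\rrad^2X=0$. If
$\Hom_\T(X,Y)\neq0$, then $d(X)-d(Y)$ is $0$ or $1$.
\item[(ii)] Either $d(X[-1])=d(X)+1$, or $X[-1]$ is a simple module and
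$d(X[-1])=d(X)+2$.
\item[(iii)] $\Hom_\T(X,S(-w))\simeq D(X/\rrad X)_w$. This is non-zero exactly
when $w=d(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Every map from $X$ to a projective module lands in the radical. As $X$ embeds in
a projective module, $\rrad^2X=0$. Choose complements $V_i$ of $(\rrad X)_i$ in
$X_i$. Then $X$ is the direct sum of the submodules $V_i\oplus\L_1V_i$, and (i)
follows. The module $\Omega X$ is indecomposable and lies in degrees $d(X)+1$ and
$d(X)+2$. If it is generated in the latter degree, it is semisimple. This gives
(ii). Finally, $\Hom_\T(X,S(-w))$ consists of the module homomorphisms modulo
those factoring through a projective module, and the latter are zero by the
first sentence.
\end{proof}

Let $\cH$ be the additive closure of the indecomposable objects $X$ with
$d(X)\leq0<d(X[-1])$. Each indecomposable object has exactly one shift in $\cH$.
It lies in $\cH[r]$ for some $r\geq0$ if and only if $d(X)\leq 0$. An
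indecomposable $X$ in $\cH$ either has $d(X)=0$, or has $d(X)=-1$ with $X[-1]$ a
simple module in degree $1$. Let $U$ be the direct sum of one copy of each
object of the second kind and one copy of each indecomposable summand of $S$ in
$\T$. Then $U$ is a direct summand of $S\oplus S(-1)[1]$.

\begin{thm}\label{thm:hereditary}
The algebra $A=\End_\T(U)$ is hereditary. There is a triangle equivalence
$\T\simeq D^b(\modu A)$ taking $\cH$ to $\modu A$ and $U$ to $DA$.
\end{thm}

\begin{proof}
We first show that, for $X$ indecomposable,
\begin{equation}\label{eq:detect}
\Hom_\T(X,U)\neq0\iff X\in\cH.
\end{equation}
We have $\Hom_\T(X,S)\neq0$ exactly when $d(X)=0$. If $X$ has a non-zero map to
an object of the second kind, then $\Hom_\T(X[-1],S(-1))\neq0$. So $d(X[-1])=1$
and $X$ is in $\cH$. The objects of the second kind are summands of $U$, and
\eqref{eq:detect} follows. In particular $U$ is in $\cH$ and
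$\Hom_\T(U,U[n])=0$ for $n\neq0$.

For indecomposable $X$ and $Y$ in $\cH$ we have $d(X[-1])\geq1$ and
$d(Y[1])\leq-1$. So Lemma \ref{lem:degree}(i) gives
\begin{equation}\label{eq:ext2}
\Hom_\T(\cH,\cH[2])=0.
\end{equation}

Let $X$ be in $\cH$, and complete a left $\add U$-approximation to a triangle
$X\to U^0\to C\to X[1]$. Then $\Hom_\T(C,U[n])=0$ for $n\neq0$, so $C$ is in
$\cH$ by \eqref{eq:detect}. Repeating this gives a triangle
$C\to U^1\to C'\to C[1]$ with $C'$ in $\cH$. The group $\Hom_\T(C',C[1])$ lies
between $\Hom_\T(C',U^0[1])$ and $\Hom_\T(C',X[2])$ in an exact sequence, and
both vanish. So the second triangle splits and $C$ is in $\add U$. Therefore $U$
generates $\T$, and the $A$-module $\Hom_\T(X,U)$ has projective dimension at
most one.

Every module on that side of $A$ is the cokernel of $\Hom_\T(f,U)$ for a map
$f\colon U^0\to U^1$ in $\add U$. This cokernel is $\Hom_\T(X,U)$, where $X$ is
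the component in $\cH$ of the cocone of $f$. Hence $A$ is hereditary. As $U$ is
a tilting object, $\T\simeq D^b(\modu A)$ by \cite{K1}. Composing with the Serre
functor we may take $U$ to $DA$, and \eqref{eq:detect} then identifies $\cH$
with $\modu A$.
\end{proof}

For a block $\B\simeq D^b(\modu k\Delta)$ of $\T$ we write $U_\B$ for the
component of $U$ in $\B$. We use the description of $\B$ in \cite{H}. An
indecomposable object is \emph{transjective} if it is a shift of a $\tau$-power
of a summand of $U_\B$, and \emph{regular} otherwise. Regular objects exist
exactly when $\Delta$ is not Dynkin. The transjective objects form the
Auslander--Reiten components with finitely many $\tau$-orbits, so
autoequivalences of $\T$ preserve both classes. A functor \emph{fixes} an object
if it does so up to isomorphism.

A triple of integers $(N,b,a)$ is \emph{admissible} for $\B$ if $N>0$, $b$ is
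even, $a=0$ when $\Delta$ is Dynkin, and the functors
\[G=(-N)[b],\qquad\Phi=\tau^aG\]
preserve $\B$, with $\Phi$ fixing each indecomposable summand of $U_\B$. Then
$\Phi$ fixes all transjective objects of $\B$ and preserves $\cH\cap\B$.
Positive multiples of an admissible triple are admissible.

\begin{prop}\label{prop:triple}
Every block has an admissible triple. For any such triple $b>0$, $a\geq0$, and
$\Hom_\T(U_\B,GU_\B[i])=0$ for $i\neq0$. If $\Delta$ is not Dynkin, then $b=N$,
and $d(X[n])=d(X)-n$ for all regular $X$.
\end{prop}

\begin{proof}
There are finitely many blocks, so some $(-N)$ with $N>0$ preserves $\B$. After
composing with a shift it preserves the component $\Z\Delta$ containing $U_\B$.
A power of the resulting functor preserves each $\tau$-orbit in $\Z\Delta$.
Since it preserves arrows and $\Delta$ is connected and acyclic, it acts on all
the orbits by the same power of $\tau$. If $\Delta$ is Dynkin, a power of $\tau$
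acts on objects as a shift. Passing to a further power gives an admissible
triple.

Now take any admissible triple. The objects $G^jU_\B\simeq\tau^{-aj}U_\B$ have
their summands in $\cH$ and $\cH[1]$, where $d$ is bounded. If $b\leq0$, then
$d(GX)\geq d(X)+N$ for all indecomposable $X$, which is impossible. So $b>0$.

Let $\Delta$ be non-Dynkin. A simple Gorenstein projective module which is not
projective is a summand of some $S(j)$ in $\T$, so it is transjective. Lemma
\ref{lem:degree}(ii) then gives $d(X[n])=d(X)-n$ for regular $X$, and $d(X)=0$
for regular $X$ in $\cH$. For such $X$ in $\B$ the object $GX$ is again regular
and in $\cH$. Hence $0=d(GX)=N-b$.

It follows that $d(GY)\leq d(Y)$ for all indecomposable $Y$ in $\B$. So $G$ maps
$\cH\cap\B$ into the additive closure of the $\cH[r]$ with $r\geq0$. If $a<0$,
then $G$ takes the projective $k\Delta$-modules into $\cH[-1]$. Hence $a\geq0$.
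Finally, $\Hom_\T(U_\B,GU_\B[i])$ is the $i$-th cohomology of
$\tau^{-a}k\Delta$, and this object is a module.
\end{proof}

\begin{lem}\label{lem:growth}
Let $(N,b,a)$ be admissible for $\B$.
\begin{enumerate}
\item[(i)] If $a=0$, then all objects of $\B$ have bounded Betti numbers. If
$\Delta$ is Euclidean, then all regular objects do.
\item[(ii)] If $\L$ has finite complexity, then $a=0$ or $\Delta$ is Euclidean.
\end{enumerate}
\end{lem}

\begin{proof}
For $Y$ in $\cH\cap\B$, let $\ell(Y)=\dim\Hom_\T(Y,U_\B)$ be its length over
$k\Delta$. Let $\beta(Y)=\dim\Hom_\T(Y,S\oplus S(1))$ be the dimension of its
top over $\L$. Each of $\ell$ and $\beta$ is bounded by a constant multiple of
the other: $\beta$ is subadditive along composition series in $\modu k\Delta$,
and $\ell(Y)\leq\dim_kU_\B\cdot\dim_kY$.

Up to a degree shift, $X[-bj]$ is $G^{-j}X\simeq\tau^{aj}\Phi^{-j}X$. In the
situations of (i), with $X$ in $\cH$, these objects lie in $\cH$ and have bounded
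length. Each Betti number is at most $\dim_k\L$ times the preceding one, so (i)
follows. If $a>0$ and $\Delta$ is wild, then the length of the preinjective
module $\tau^{aj}U_\B$ grows exponentially with $j$ \cite{DR}. This gives (ii).
\end{proof}

\begin{lem}\label{lem:test}
There are finitely many indecomposable objects in $\B$ with the following
property. If a triangle autoequivalence $\Psi$ of $\B$ fixes each of them, then
its restriction to $\add U_\B$ is isomorphic to the identity, and $\Psi$ fixes
every object of $\B$.
\end{lem}

\begin{proof}
As $\Psi$ commutes with the Serre functor, we may replace $U_\B$ by $k\Delta$.
Put the indecomposable projective modules $P_i$ on the list. Then $\Psi$ induces
an automorphism $\sigma$ of $k\Delta$ fixing the vertices. Every module is the
cone of a map between projective modules, so $\Psi$ acts on modules by twisting
with $\sigma$. It suffices to force $\sigma$ to be inner.

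For $i\neq j$, two non-zero maps $P_i\to P_j$ have isomorphic cokernels only if
they are proportional. Put on the list the cokernels of the maps given by the
paths between $i$ and $j$, and by the sum of these paths. Then $\sigma$ acts as
a scalar on each $\Hom(P_i,P_j)$, so it rescales the arrows. Lastly put on the
list the representation with $k$ at each vertex and the identity on each arrow.
This is fixed only if the rescaling is inner.
\end{proof}

\section{Hochschild cohomology of the singularity category}\label{sec:HH}

We next explain how to construct natural transformations of $\T$, and how to
lift them to $\HH^*(\L)$. The model is Keller's comparison of the two Hochschild
cohomologies \cite{K2}. We prove the graded statement that we need directly.

Let $\C$ be the dg category of right bounded complexes of finitely generated
graded projective modules with bounded cohomology. Let $\D$ be its Drinfeld
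quotient \cite{Dr} by the perfect complexes, so that $H^0\D=\T$. By taking as
objects pairs $(X,i)$, standing for $X(i)$, we arrange that $\Z$ acts strictly
on both categories by degree shift, and freely on objects. Let $\D_w$ be the
bimodule $(X,Y)\mapsto\D(X,Y(-w))$, and put $H^n_w=\HH^n(\D,\D_w)$.

The sum of the $H^n_w$ is an algebra under the cup product, and $\Z$ acts on it
by automorphisms. A class fixed by $\Z$ is called \emph{invariant}. A class $c$
in $H^n_w$ has components $c_X\colon X\to X(-w)[n]$. For even $n$ these commute
with all morphisms of $\T$ and with $[1]$. The components of a product are the
composites of the components, and the translate of $c$ by $(i)$ has components
$c_{X(-i)}(i)$.

By Morita invariance \cite{K1}, Hochschild cohomology with any coefficients is
unchanged on restriction to a full dg subcategory generating $\T$. So $H^n_w$
has one direct factor for each block, and $\Z$ permutes these factors. Given a
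block $\B$ and an admissible triple, let $R_j$ be the factor of $H^{bj}_{Nj}$
belonging to $\B$.

\begin{lem}\label{lem:restrict}
Write $U$ for $U_\B$, and let $j\geq1$. Then $c\mapsto c_U$ is a bijection from
$R_j$ to the set of maps $u\colon U\to G^jU$ such that $uf=G^j(f)u$ for all $f$
in $\End_\T(U)$.
\end{lem}

\begin{proof}
Restrict to $U$. The dg algebra $\D(U,U)$ has cohomology only in degree $0$. By
Proposition \ref{prop:triple}, the bimodule $\D_{Nj}(U,U)$ has cohomology only
in degree $bj$. So $R_j=\HH^0(\End_\T(U),\Hom_\T(U,G^jU))$.
\end{proof}

Let $\B^+$ be the product of the blocks in the $\Z$-orbit of $\B$. Let $m$ be the
least positive integer such that $(m)$ preserves $\B$, and write $h$ for the
action of $(m)$.

\begin{lem}\label{lem:norm}
Write $U$ for $U_\B$. Let $c\in R_1$ be such that composition with $c_U$ is an
injective map $\Hom_\T(GU,G^2U)\to\Hom_\T(U,G^2U)$. Then there is an invariant
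class which is zero outside $\B^+$ and whose factor in $\B$ is
\[\overline c=c\cdot h(c)\cdots h^{N/m-1}(c).\]
\end{lem}

\begin{proof}
Naturality gives $c_{GU}c_U=G(c_U)c_U$, so $c_{GU}=G(c_U)$. By Lemma
\ref{lem:restrict} this says that $c$ is fixed by $(N)$. Hence so are all
$h^i(c)$. If $c'$ and $c''$ in $R_1$ are fixed by $(N)$, then
\[G(c'_U)c''_U=c'_{GU}c''_U=G(c''_U)c'_U,\]
so they commute by Lemma \ref{lem:restrict}. Thus $h$ fixes $\overline c$. The
sum of the translates of $\overline c$ by $(0),\dots,(m-1)$ is the required
class.
\end{proof}

\begin{prop}\label{prop:lift}
There is an integer $w_0$ with the following property. If $c\in H^n_w$ is
invariant, $w\geq w_0$ and $n>n_0$, then the element $c_S$ of $\Eh^n=E^n$ is in
the image of $\varphi$.
\end{prop}

\begin{proof}
Let $P$ be a graded projective resolution of $S$, and consider the homomorphism
of weight graded dg algebras
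\[B=\bigoplus_w\C(P,P(-w))\longrightarrow\widehat B=\bigoplus_w\D(P,P(-w)).\]
We use two known facts about $B$. First, up to passing to the opposite algebra,
$B$ is quasi-isomorphic to the cobar construction of $D\L$. This is a tensor
algebra over $S$ on the finite dimensional bimodule $D\rrad[-1]$, so $B$ is
perfect as a graded $B$-bimodule. Second, the image of $\varphi$ equals the
image of the projection $\HH^*(B,B)\to H^*(B)=E$. This is the main theorem of
\cite{BG}, which applies to finite dimensional algebras with nilpotent
augmentation ideal over $S$.

The cone $C$ of $B\to\widehat B$ is acyclic in large weights. To see this, take a
triangle $K\to M\to S\to K[1]$ in $D^b(\gr\L)$, with $K$ perfect and $M$
Gorenstein projective without projective summands. For large $w$ there are no
maps from $K$ to any $S(-w)[i]$. The maps $M\to S(-w)[i]$ in $D^b(\gr\L)$ and in
$\T$ agree for $i>0$. For $i\leq0$ and large $w$ there are none in either
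category, by Lemma \ref{lem:degree}. This proves the claim.

The graded bimodules $Y$ for which $\Ext^*_{B^e}(Y,C)$ vanishes in large weights
form a thick subcategory. It contains the free bimodules of rank one, and so it
contains $B$. Hence $\HH^*(B,B)\to\HH^*(B,\widehat B)$ is bijective in all
weights $w\geq w_0$, for some $w_0$.

Let $t$ be the action of $(1)$ on the Hochschild complex of $\D$ with
coefficients in $\D_w$. This complex is a product indexed by sequences of
objects, which $\Z$ permutes freely. So $t-1$ is surjective on cochains. If a
cocycle $\gamma$ represents $c$, then $(t-1)\gamma=\partial(t-1)\gamma'$ for some
cochain $\gamma'$. Thus $\gamma-\partial\gamma'$ is a $t$-invariant cocycle
representing $c$. Its restriction to the objects $P(i)$ is a Hochschild cocycle
of weight $w$ for $\widehat B$, whose component of length zero represents $c_S$.
Restrict it to a class in $\HH^n(B,\widehat B)$ and lift this to $\HH^n(B,B)$.
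The projection of the lift to $E$ is $c_S$.
\end{proof}

In the opposite direction, central elements of $E$ give classes on the blocks.

\begin{lem}\label{lem:central}
If $\L$ satisfies \Zc, then every $\Z$-orbit of blocks contains a block $\B$ with
an admissible triple for which $R_1\neq0$.
\end{lem}

\begin{proof}
The centre of $E$ is graded by weight, so we may take $z_1,\dots,z_r$ homogeneous
for the weight too. Let $S'$ be the component of $S$ in the given orbit. It is
non-zero, as the $S(j)$ generate $\T$. By Lemma \ref{lem:degree},
$\Eh^n(S',S)\neq0$ for all $n$. So some $z_i$ is not nilpotent on $S'$. Let $z$
be a power of it.

Fix $f$ in $\Eh^j$. For $x$ in $E$ of degree greater than $n_0+|j|$, the element
$fx$ is in $E$, so $zfx=fxz=fzx$. The elements of $E$ whose product with every
such $x$ is zero form a right ideal. As $E$ is Noetherian, this ideal is finite
dimensional. Hence $zf=fz$ once the degree of $z$ is large.

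We may therefore assume that $z$ commutes with $\Eh^{-1}$, $\Eh^0$ and $\Eh^1$.
We may also assume that its weight $w$ is divisible by $N$, for a chosen
admissible triple of each block. Let $n$ be its degree. Now $z$ gives a map
$V\to V(-w)[n]$ for $V=S\oplus S(-1)[1]$, and this map commutes with
$\End_\T(V)$. It restricts to a map
\[U_\B\to U_\B(-w)[n]=G^{w/N}U_\B[n-bw/N]\]
commuting with $\End_\T(U_\B)$, which is non-zero for some $\B$ in the orbit. By
Proposition \ref{prop:triple}, $n=bw/N$. Multiply the triple by $w/N$ and apply
Lemma \ref{lem:restrict}.
\end{proof}

\section{The periodic case}\label{sec:periodic}

Here $\B$ is a block with an admissible triple in which $a=0$, so that $\Phi=G$.
The quiver $\Delta$ is arbitrary.

\begin{prop}\label{prop:periodic}
\textup{(i)} If $R_1\neq0$, then $\Phi$ fixes every object of $\B$.

\textup{(ii)} If $\Phi$ fixes every object of $\B$, then there is an invariant
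class of positive even degree and positive weight which is invertible on $\B^+$
and zero on the other blocks.
\end{prop}

\begin{proof}
Let $0\neq c\in R_1$, and let $U_i$ be the indecomposable summands of $U_\B$. As
$GU_i\simeq U_i$ and $\End_\T(U_i)=k$, each $c_{U_i}$ is zero or invertible. If
$f\colon U_i\to U_j$ is non-zero, then $c_{U_j}f=G(f)c_{U_i}$ shows that
$c_{U_i}$ and $c_{U_j}$ vanish together. Since $\Delta$ is connected, $c$ is
invertible on $U_\B$. The objects on which $c$ is invertible form a thick
subcategory, so $c$ is invertible on $\B$. This proves (i).

Under the hypothesis of (ii), Lemmas \ref{lem:test} and \ref{lem:restrict} give a
non-zero $c$ in $R_1$. It is invertible on $\B$ by the above, and we apply Lemma
\ref{lem:norm}.
\end{proof}

\section{The Euclidean case}\label{sec:euclid}

Now let $\Delta$ be Euclidean and $a>0$. We recall the following from \cite{GL}.
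There is a weighted projective line $\X$ and an equivalence
$\B\simeq D^b(\coh\X)$ under which $U=U_\B$ is a vector bundle. Up to shift, the
transjective objects are the indecomposable vector bundles, and the regular
objects are the indecomposable sheaves of finite length. The latter form tubes
indexed by the points $\lambda$ of $\mathbb P^1$, and a power of $\tau$ fixes all
of them. Let $L$ be the line bundle of the canonical element, that is, the
pull-back of $\mathcal O_{\mathbb P^1}(1)$. Then some positive power of
$\tau^{-1}$ is $-\otimes L^e$ with $e>0$. For each $\lambda$ there is a section
$s_\lambda$ of $L$ vanishing only at $\lambda$.

Note that $G$ preserves vector bundles and sheaves of finite length, since
$\tau$ and $\Phi$ do.

\begin{prop}\label{prop:euclid}
\textup{(i)} If $R_1\neq0$, then a power of $\Phi$ fixes every object of $\B$.

\textup{(ii)} If $\Phi$ fixes every object of $\B$, then there are invariant
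classes $\zeta$ and $\zeta'$ of positive even degree and positive weight, zero
outside $\B^+$, such that $\zeta'$ is invertible on the cone of $\zeta_X$ for
every $X$ in $\B^+$.
\end{prop}

\begin{proof}
(i) Let $0\neq c\in R_1$. Then $c_U$ is a non-zero map of vector bundles. So for
all but finitely many simple sheaves $Y$ there is a map $f\colon U\to Y$ with
$G(f)c_U\neq0$. Then $c_Yf\neq0$, and $c_Y$ is an isomorphism $Y\to GY$. Thus a
power of $G$ fixes all simple sheaves. The regular objects are uniserial, so
this power fixes them too. The same is then true for a power of $\Phi$, and
$\Phi$ fixes the transjective objects.

(ii) After multiplying the triple we may assume that $\tau^{-a}=-\otimes L^e$. By
Lemma \ref{lem:test}, the functors $G$ and $-\otimes L^e$ are isomorphic on
$\add U$. By Lemma \ref{lem:restrict}, multiplication with $s_\lambda^e$ gives a
class $c^\lambda$ in $R_1$. The map $c^\lambda_U$ is injective, and its cokernel
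has finite length and is supported at $\lambda$. This cokernel has no non-zero
map to the vector bundle $G^2U$, so Lemma \ref{lem:norm} applies. Let
$\zeta^\lambda$ be the resulting invariant class.

For a finite subset $\Sigma$ of $\mathbb P^1$, let $\B_\Sigma$ be the thick
subcategory of complexes with cohomology supported in $\Sigma$. An object $C$ is
in $\B_\Sigma$ if and only if $\Hom^*(Y,C)=0$ for all simple sheaves $Y$
supported outside $\Sigma$. For $Y$ supported away from $\lambda$, the objects
$X$ such that $\Hom^*(Y,c^\lambda_X)$ is bijective form a thick subcategory
containing $U$. So the cone of $c^\lambda_X$ is in $\B_{\{\lambda\}}$ for all $X$
in $\B$.

The functor $h$ permutes the tubes up to shift, and so it permutes
$\mathbb P^1$. This permutation has finite order, because $G$ acts on objects as
$\tau^{-a}$. Let $\Sigma(\lambda)$ be the orbit of $\lambda$. The components of
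$h^i(c^\lambda)$ have their cones in $\B_{\{h^i\lambda\}}$. By the octahedral
axiom, the cone of $\zeta^\lambda_X$ is in $\B_{\Sigma(\lambda)}$ for all $X$ in
$\B$.

Choose $\lambda$ and $\mu$ in different orbits. For $K$ in
$\B_{\Sigma(\lambda)}$, the cone of $\zeta^\mu_K$ lies in
$\B_{\Sigma(\lambda)}\cap\B_{\Sigma(\mu)}=0$. So $\zeta=\zeta^\lambda$ and
$\zeta'=\zeta^\mu$ have the required property on $\B$. By invariance they have
it on $\B^+$.
\end{proof}

\section{The general case}

We can now assemble the proof of the main result.

\begin{proof}[Proof of the theorem in the introduction]
By Section \ref{sec:background}, (a) implies (b) and (c). Each of (b) and (c)
implies that $\L$ is Gorenstein of finite complexity. By Lemma
\ref{lem:growth}(ii), every admissible triple then has $a=0$ or belongs to a
Euclidean block. To obtain (d) it remains to show that a power of $\Phi$ fixes
all objects of the block. It is enough to do this for one block in each
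$\Z$-orbit, since $(1)$ commutes with $\tau$.

(b)$\Rightarrow$(d). This follows from Lemma \ref{lem:central} and Propositions
\ref{prop:periodic}(i) and \ref{prop:euclid}(i).

(c)$\Rightarrow$(d). Let $X$ be a regular object of $\B$. It has bounded Betti
numbers by Lemma \ref{lem:growth}(i), so it is eventually periodic as an ungraded
module. Being Gorenstein projective, it is periodic. An indecomposable graded
module is indecomposable as an ungraded module, and its grading is unique up to
shift \cite{GG}. Hence $X[-n]\simeq X(-w)$ for some $n>0$ and some $w$.
Proposition \ref{prop:triple} gives $w=n$ and $b=N$, so $G^nX\simeq X$. Either
$a=0$ or $X$ is $\tau$-periodic, so a power of $\Phi$ fixes $X$. As $\Phi$ fixes
the transjective objects, some power of $\Phi$ fixes the finitely many objects
in Lemma \ref{lem:test}. This power fixes all objects of $\B$.

(d)$\Rightarrow$(a). Fix a block $\B$, and let $X$ be the component of $S$ in
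$\B^+$. After doubling, the triple in (d) is admissible, and $\Phi$ fixes all
objects. So there are classes $\zeta$ and $\zeta'$ as in Proposition
\ref{prop:euclid}(ii). When $a=0$, we take for both the class from Proposition
\ref{prop:periodic}(ii).

Let $K$ be the cone of $\zeta_X$. As $\zeta'$ acts bijectively on $\Eh^*(S,K)$,
the module $\Eh^{\geq0}(S,K)$ is finitely generated over $k[\zeta']$. Put
$M=\Eh^{\geq0}(S,X)$. The exact sequences
\[\Eh^n(S,X)\xrightarrow{\ \zeta\ }\Eh^{n+|\zeta|}(S,X)\to\Eh^n(S,K)\]
show that $M/\zeta M$ embeds $k[\zeta']$-linearly in $\Eh^{\geq0}(S,K)$, apart
from finitely many degrees. So $M$ is finitely generated over
$k[\zeta,\zeta']$. This remains true when we replace $\zeta$ and $\zeta'$ by
powers. By Proposition \ref{prop:lift} we may thus assume that $\zeta_S$ and
$\zeta'_S$ are in the image of $\varphi$.

Do this for each of the finitely many orbits of blocks. Since $E$ and $\Eh$
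agree in large degrees, $E$ is finite over a subalgebra generated by finitely
many elements of positive even degree in the image of $\varphi$. This is \Fg.
\end{proof}

The last part of the proof also shows that \Fg{} forces the complexity to be at
most two.

\begin{cor}\label{cor:perfect}
Conditions \textup{(a)}, \textup{(b)} and \textup{(c)} are equivalent for every
finite dimensional algebra with $\rrad^3=0$ over a perfect field $k$. If $k$ is
algebraic over a finite field, they hold if and only if the algebra is
Gorenstein of finite complexity.
\end{cor}

\begin{proof}
The radical commutes with extension to the algebraic closure $\overline k$. Hence
so do minimal resolutions, $E$, its centre and $\HH^*$. So \Fg, \Zc, being
Gorenstein and having finite complexity are all preserved and reflected by this
extension.

By the Noether--Deuring theorem, the periodicity condition in (c) descends from
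$\overline k$ to $k$. Conversely, a module $X$ over $\L\otimes_k\overline k$ is
defined over a finite Galois extension of $k$. So a finite sum of conjugates of
$X$, including $X$, has the form $Y\otimes_k\overline k$. If $X$ has bounded
Betti numbers, so has $Y$. If $Y$ is eventually periodic, then the syzygies of
$X$ fall into finitely many isomorphism classes, and $X$ is eventually periodic.

If $k$ is algebraic over a finite field, then the algebra, a given module and all
its syzygies are defined over one finite subfield. Over that field there are
only finitely many modules of bounded dimension. So the periodicity condition
holds automatically.
\end{proof}

The same descent shows that the last assertion of Theorem \ref{thm:charp} holds
over every perfect field of positive characteristic.

\section{The selfinjective case}

For selfinjective algebras, condition (d) can be read off from the quiver and
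the Nakayama automorphism $\nu$.

\begin{cor}\label{cor:selfinj}
Let $\L$ be a connected basic selfinjective algebra with $\rrad^3=0\neq\rrad^2$
over an algebraically closed field of any characteristic. Then $\L$ satisfies
\Fg{} if and only if the components of its separated quiver are Dynkin or
Euclidean and $\nu$ has finite order modulo inner automorphisms. The condition on
$\nu$ follows from the first condition if no component has type
$\widetilde{\mathbb A}_n$.
\end{cor}

\begin{proof}
The Nakayama functor preserves irreducible maps between graded projective
modules, and $\L$ is connected. So all indecomposable projective modules have
their socle in degree two. We can thus choose a Frobenius form $\varepsilon$
supported on $\L_2$. Then $\nu$, defined by
$\varepsilon(xy)=\varepsilon(y\nu(x))$, is graded and satisfies
$\varepsilon\nu=\varepsilon$. It permutes the primitive idempotents of $S$, say
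$\nu(e_i)=e_{\pi i}$.

We have $U=S\oplus S(-1)[1]$ and $\Hom_\T(S,S(-1)[1])=D\L_1$. So $A$ is the path
algebra of the separated quiver, up to orientation. Moreover
$\tau\simeq\nu_*(2)[-2]$, where $\nu_*$ is the twist by $\nu^{\pm1}$. If
$\pi^m=1$, then $(2m,2m,m)$ is admissible for each non-Dynkin block, with
$\Phi\simeq\nu_*^m$. Any two admissible triples of such a block have a common
multiple, because $b=N$ and $G$ determines $a$.

Condition (d) always holds for Dynkin blocks, and an automorphism of the path
algebra of a tree which fixes the vertices is inner. By the theorem and Lemma
\ref{lem:test}, \Fg{} therefore holds if and only if all components are Dynkin
or Euclidean and some $\nu^m$ with $m>0$ induces an inner automorphism of $A$.
The second condition is automatic for trees. It says that $\pi^m=1$ and that
\begin{equation}\label{eq:inner}
\nu^m\text{ acts on each }e_i\L_1e_j\text{ as }u_i/v_j,
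\text{ for some }u_i,v_j\in k^*.
\end{equation}
It remains to compare \eqref{eq:inner} with the condition on $\nu$.

If $\nu^m$ is conjugation by a unit of $\L$, then it acts on $\L_1$ as
conjugation by the degree zero part of that unit. So \eqref{eq:inner} holds.

Conversely, assume \eqref{eq:inner}. As $\nu$ commutes with $\nu^m$, we have
$u_{\pi i}/v_{\pi j}=u_i/v_j$ whenever $e_i\L_1e_j\neq0$. Let $r$ be the order of
$\pi$. Replace $m$ by $mr$, replace $u_i$ by $\prod_{s=1}^ru_{\pi^si}$, and treat
$v_j$ likewise. Then $u$ and $v$ are $\pi$-invariant. Given
$0\neq x\in e_i\L_1e_j$, choose $y\in e_j\L_1e_{\pi i}$ with
$\varepsilon(xy)\neq0$. From $\varepsilon\nu^m=\varepsilon$ we get
$(u_i/v_j)(u_j/v_i)=1$. Hence $(u_i/v_j)^2=(u_iv_i)/(u_jv_j)$, and $\nu^{2m}$ is
conjugation by $\sum_iu_iv_ie_i$.
\end{proof}

For the weakly symmetric algebras of types $\widetilde{\mathbb A}_n$ and
$\widetilde{\mathbb Z}_0$ in \cite{ES1}, with parameter $q$, the automorphism
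$\nu$ rescales the arrows. It multiplies each oriented cycle through all the
vertices once by $\pm q^{\pm1}$. The condition on $\nu$ thus becomes the
condition that $q$ is a root of unity.

\section{Examples}

The first two examples show what can occur under \Fg{} when $\rrad^3=0$ and $\L$
is not selfinjective.

\begin{exmp}
Let $\Delta$ be an acyclic quiver, let $C$ be the radical square zero quotient
of $k\Delta$, and put $\L=C\otimes_kk[t]/(t^2)$. Then $\rrad^3=0$, and $E$ is the
graded tensor product of $E(C)$ and $k[\theta]$, with $\theta$ of degree and
weight one. So \Zc{} and \Fg{} hold. The cone of $\theta$ is perfect. Hence
$S\simeq S(-1)[1]$ in $\T$, so that $U=S$ and $A\simeq E(C)$. Up to orientation
this is $k\Delta$. Every acyclic quiver therefore occurs in the periodic case.
Compare \cite{RZ1} for the dual numbers over $k\Delta$ itself.
\end{exmp}

\begin{exmp}
Let $\Gamma$ be given by the quiver with vertices $0,1,2,3$ and arrows
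\[x_i\colon i\to i+1\ (i=0,1,2),\quad y_i\colon i\to i+2\ (i=0,1),\quad
s_i\colon i\to i-1\ (i=1,2,3).\]
Write paths from left to right, and impose the relations
\[x_0y_1=y_0x_2,\quad x_1s_2=s_1x_0,\quad s_1y_0=y_1s_3,\quad x_2s_3=s_2x_1.\]
The left hand sides are the leading terms for a lexicographic order, and they
have no overlaps. So $\Gamma$ is Koszul of global dimension two. Its Koszul dual
$\L$ has $\rrad^3=0$ and $E(\L)\simeq\Gamma$. The relations show that
\[x_0s_1+x_1s_2+x_2s_3+s_3x_2\quad\text{and}\quad
y_0s_2s_1+y_1s_3s_2+s_2y_1s_3+s_3s_2y_1\]
are central. Modulo these two elements, a path vanishes if some $x_i$ occurs in
it before some $s_j$, or if it contains $y_0s_2s_1$ or $y_1s_3s_2$. So the
quotient is finite dimensional, and $\L$ satisfies \Zc{} and \Fg.

Send $x_i$, $y_i$ and $s_i$ to $x$, $y$ and $1$ times the corresponding matrix
units in $M_4(k[x,y])$. The two central elements go to $x$ and $y$, so $\L$ has
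complexity two. No relation starts at vertex $3$. Hence $\L$ has indecomposable
projective modules of Loewy lengths both two and three, and it is not
selfinjective.
\end{exmp}

The last two examples show that the hypothesis $\rrad^3=0$ in the theorem cannot
be weakened to $\rrad^4=0$, even for selfinjective algebras.

\begin{exmp}\label{ex:Z}
Let $k$ have characteristic zero, let $C=k[x]/(x^3)$, and let $\sigma$ be the
automorphism of $C$ with $\sigma(x)=x+x^2$. Put
\[\L=C[t;\sigma]/(t^2)=k\langle x,t\rangle/(x^3,\ t^2,\ tx-xt-x^2t).\]
This is a selfinjective algebra of dimension six with $\rrad^4=0$. We claim that
it satisfies \Zc{} but not \Fg.

Graded by the degree in $t$, the algebra $\L$ is the Zhang twist \cite{Z} of
$\L'=C[t]/(t^2)$ by $\sigma$. So the two algebras have equivalent categories of
graded modules. Under this equivalence the degree shifts differ by twisting with
$\sigma$. Hence $E(\L)$ is the twist of $E(\L')=E(C)\otimes k[\theta]$ by the
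automorphism that $\sigma$ induces on $E(C)$. Now $E(C)$ is generated by the
classes dual to the generator $x$ and the relation $x^3$, and $\sigma$ fixes
these classes. So $E(\L)\simeq E(\L')$, and \Zc{} holds.

The module $M=\L/\L t$ has a minimal free resolution of rank one whose
differentials are right multiplication by $t$. So $\Ext^n_\L(M,M)=C$ and
$\Ext^n_\L(M,k)=k$ for all $n\geq 0$. A class $\eta$ in $\HH^n(\L)$ gives an
element $u=\eta_M$ of $C$, and it acts on $\Ext^*_\L(M,k)$ through the constant
term of $u$. Under \Fg{} there would thus be such a class with $n>0$ and $u$ a
unit. Right multiplication by $f\in C$ on $M$ lifts to right multiplication by
$\sigma^n(f)$ in step $n$ of the resolution. Naturality of $\eta$ then gives
$\sigma^n(f)u=uf$, so $\sigma^n=1$. But $\sigma^n(x)=x+nx^2$.
\end{exmp}

\begin{exmp}\label{ex:canonical}
Let $k$ have any characteristic. Let $C$ be a canonical algebra of weight type
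$(2,2,2,2,2)$, and let $\L=C\ltimes DC$ be its trivial extension, graded with
$DC$ in degree one. Then $\L$ is symmetric and $\rrad^4=0$. We claim that it
satisfies (c) but not \Fg.

By \cite{H,GL}, the stable category of graded modules is $D^b(\coh\X)$, for a
weighted projective line whose dualizing sheaf $\omega$ has positive degree. Here
$\tau=-\otimes\omega$ and $(1)=\tau[2]$. So for graded modules $X$, $Y$ and $n>0$,
\[\Ext^n_\L(X,Y)=\bigoplus_j\Hom(X,(Y\otimes\omega^{-j})[n-2j]).\]
Each indecomposable object is a shift of a sheaf. So the degrees $j$ in which
it has a non-zero map to $S(-j)$ lie in an interval of uniformly bounded length.
Thus the $\Z$-covering of $\L$ is locally support finite, and every $\L$-module
is gradable \cite{DLS}.

By the Riemann--Roch theorem the dimensions of these Ext-groups grow at most
linearly, and they are unbounded when $X=Y$ is a non-zero vector bundle. So $\L$
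has finite complexity, and the indecomposable non-projective modules with
bounded Betti numbers come from sheaves of finite length. These are periodic for
$\tau=\Omega^2$, so (c) holds.

Let $X$ correspond to the structure sheaf. For $j>0$ we have
$\Ext^{2j}_\L(X,X)=H^0(\omega^{-j})=0$, while
$\Ext^{2j+1}_\L(X,X)=H^1(\omega^{-j})$ is non-zero for large $j$. So
$\Ext^*_\L(X,X)$ is not finitely generated over the even part of $\HH^*(\L)$, and
\Fg{} fails.
\end{exmp}

\end{document}
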